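\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\T{{\mathcal T}}
\def\V{{\mathcal V}}
\def\id{{\rm id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title[Convexity theorem for Grace-like polynomials]
{A convexity theorem for Grace-like polynomials of order four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Marcus--de Oliveira inclusion holds for every Grace-like
polynomial of order four. This contains the determinantal conjecture for
$4\times4$ normal matrices and extends it to the quaternions.
\end{abstract}
\maketitle

\section{Introduction}

Let $a,b\in\C^4$ and set $z_\sigma=\prod_i(a_i+b_{\sigma(i)})$ for
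$\sigma\in S_4$. Call a polynomial $p(a,b)$ {\it Grace-like} if
\begin{enumerate}
\item[(G1)] $p$ is homogeneous of degree four and affine in each variable;
\item[(G2)] $p(a,0)=a_1a_2a_3a_4$, and $p$ is unchanged when a number is
added to all $a_i$ and subtracted from all $b_j$;
\item[(G3)] $p(a,b)\neq0$ if all $a_i$ and $b_j$ have positive real part.
\end{enumerate}
Up to normalization and the sign of $b$, this class was introduced by Ruelle
\cite{R}. It is known to contain
$\det({\rm diag}(a)+U{\rm diag}(b)U^*)$ for every unitary $U$. Our main result
is that every Grace-like polynomial satisfies
\begin{equation}\label{main}
p(a,b)\in\conv\{z_\sigma:\sigma\in S_4\}\qquad(a,b\in\C^4).
\end{equation}

For determinants, \eqref{main} is the case $n=4$ of the conjecture of Marcus
\cite{M} and de Oliveira \cite{O} on the sum of two normal $n\times n$
matrices. The conjecture is known for Hermitian matrices \cite{F}, for $n\le3$
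\cite{BMP}, and when one spectrum lies on a circle or a line \cite{Hu}. Order
four is the first in which the convex weights cannot be chosen independently of
$a$ and $b$ \cite{D1}. A proof for complex matrices of order four was recently
announced by Zheng \cite{Z}, and we claim no priority for that case. We know
his preprint only from the account in \cite{As}, according to which it reduces
$U$ to a real orthogonal matrix and studies supporting lines containing at least
six of the $z_\sigma$.

The new content of \eqref{main} is that no matrix representation is needed: the
location of the zeros suffices. As a consequence we obtain the quaternionic
form of the conjecture in order four. It is a statement about Pfaffians, and it
implies the conjecture itself for self-dual normal matrices of order eight. We
do not settle the general conjecture for $n\ge5$.

The proof runs as follows. A line separating $p(a,b)$ from the $z_\sigma$ gives
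a non-negative function $F$ on $S_4$. To $F$ we attach a quadratic form in nine
variables. Since the matrix $(a_i+b_j)$ has rank at most two, this form has at
most four negative squares. On the other hand, (G3) forces three families of
inequalities among the coefficients of $p$. With these and the Borsuk--Ulam
theorem we produce five negative squares.

\section{Notation and basic facts}

This section introduces a space of functions on $S_4$ and identifies Grace-like
polynomials with certain linear functionals on it.

\subsection{Incidence functions}
For $I,J\subseteq\{1,2,3,4\}$ of equal size let $\chi(I|J)$ be the indicator
function of $\{\sigma:\sigma(I)=J\}$. Let $\T$ be the space of all
$F:S_4\to\R$ with
\begin{equation}\label{hexad}
\sum_{\sigma(i)=j}\sgn(\sigma)F(\sigma)=0\qquad\text{for all }i,j.
\end{equation}
As the $3\times3$ minors of $(a_i+b_j)$ vanish, $\sigma\mapsto z_\sigma$
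satisfies \eqref{hexad}. So do its coefficients, which are the $\chi(I|J)$.

In formulas involving $i,j,k,l$, these letters denote the four indices in some
order. If $(i,j,k,l)$ is an even arrangement, put
\begin{gather*}
g_i=(jkl),\quad t_{ij}=(kl),\quad v_{ij}=(ij)(kl),\quad c_{ij}=(iljk),\\
P_i=\chi(i|i),\quad D_{ij}=\chi(ij|ij),\quad C_{ij}=\chi(ik|il),\quad
C'_{ij}=\chi(il|ik),\quad R_{ij}=\chi(l|k).
\end{gather*}
All doubly indexed symbols except $R_{ij}$ are symmetric in $i,j$. Moreover
$c_{ij}^{-1}=c_{kl}$, and $v_{ij}$, $D_{ij}$ depend only on the partition
$\pi=ij|kl$. The support of $C_{ij}$ is $\{t_{ij},g_i,g_j,c_{ij}\}$. Finally,
let $G$ be $2$ at the identity, $1$ at all $t_{ij}$ and $g_i$, and $0$
elsewhere.

The next lemma is the dual form of Holden's fourteen-term identity \cite{Ho},
reproduced in \cite{As}.

\begin{lemma}\label{basis}
The space $\T$ has dimension $14$ and is spanned by the $\chi(I|J)$ with
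$|I|=2$. Every $F\in\T$ has a unique expansion
\begin{equation}\label{exp}
F=\sum_if_iP_i+\sum_{i<j}f_{ij}C_{ij}+\sum_\pi e_\pi D_\pi+\varphi G,
\end{equation}
where $f_i=F(g_i^{-1})$, $f_{ij}=F(c_{ij})$ and $e_\pi=F(v_\pi)$. In particular,
\begin{equation}\label{CR}
C'_{ij}=P_i+P_j+C_{kl}-G,\qquad R_{ij}=D_{ij}+P_i+C_{jk}+C_{jl}-G.
\end{equation}
\end{lemma}
\begin{proof}
On the thirteen permutations $g_i^{-1},c_{ij},v_\pi$ the functions
$P_i,C_{ij},D_\pi$ form the identity matrix. Suppose that $F\in\T$ vanishes on
these permutations. The relations \eqref{hexad} with $i\ne j$ say that
$F(g_k)=F(t_{kl})$ for all $k\neq l$. So these values all equal some $\varphi$,
and a relation with $i=j$ gives $F(\id)=2\varphi$. This proves \eqref{exp}.
Evaluation on the thirteen permutations and at $t_{ij}$ gives \eqref{CR}, whence
$G\in\T$. For the spanning assertion note that $1=\sum_J\chi(12|J)$, and that
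$2P_i+1$ is the sum of the $\chi(I|J)$ over all two-element sets $I,J$
containing $i$.
\end{proof}

\subsection{The functional of a Grace-like polynomial}
Polynomials satisfying (G1) form a space of dimension $70$. On it the operator
$\sum\partial/\partial a_i-\sum\partial/\partial b_j$ is, up to signs, the
inclusion matrix of the $3$-subsets in the $4$-subsets of an $8$-set, which has
full rank $56$. Its kernel thus has dimension $14$ and, by Lemma \ref{basis}, is
spanned by the polynomials $z_\sigma$.

Hence a Grace-like polynomial can be written as $p=\sum\omega_\sigma z_\sigma$
with constants $\omega_\sigma\in\C$. Put $\ell(F)=\sum\omega_\sigma F(\sigma)$.
Then $\ell(1)=1$, and $\ell(\chi(I|J))$ is the coefficient of
$\prod_{i\notin I}a_i\prod_{j\in J}b_j$ in $p$.

A polynomial has the {\it half-plane property} if it vanishes identically or has
no zero with all variables in the open right half-plane. We recall three facts
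from \cite{COSW}. The property is preserved by partial differentiation and by
setting a variable equal to zero. The non-zero coefficients of a homogeneous
polynomial with the property all have the same argument. A quadratic form with
non-negative coefficients and with the property has at most one positive
eigenvalue.

It follows that $\ell(\chi(I|J))\ge0$, so $\ell$ is real on $\T$. We write
$[I|J]=\sqrt{\ell(\chi(I|J))}$.

\begin{lemma}\label{triangle}
The following inequalities hold:
\begin{align}
[1|3][13|12]&\le[1|2][13|13]+[1|1][13|23],\label{T1}\\
[13|12]&\le[1|1][3|2]+[1|2][3|1],\label{T2}\\
[3|4][4|2]&\le[34|24]+[3|2][4|4],\label{T3}\\
[13|12][14|13]&\le[13|13][14|12]+[1|1][134|123].\label{T4}
\end{align}
\end{lemma}
\begin{proof}
Differentiate $p$ in two variables and set two others equal to zero. The result
$\sum_{r<s}m_{rs}x_rx_s$ has at most one positive eigenvalue and trace zero.
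Thus the symmetric matrix $(m_{rs})$ with zero diagonal has determinant $\le0$.
With $X=\sqrt{m_{12}m_{34}}$, $Y=\sqrt{m_{13}m_{24}}$ and
$Z=\sqrt{m_{14}m_{23}}$, this determinant is
$$-(X+Y+Z)(-X+Y+Z)(X-Y+Z)(X+Y-Z).$$
So $X,Y,Z$ satisfy the triangle inequalities. The four assertions arise by
differentiating in $a_2,a_4$; $a_2,a_4$; $a_1,a_2$; $a_2,b_1$ and setting
$a_1,b_4$; $b_3,b_4$; $b_1,b_3$; $a_1,b_4$ equal to zero, respectively.
\end{proof}

Left and right translations and the inversion of $S_4$ preserve $\T$. On the
weights $\omega_\sigma$ they amount to permuting the $a_i$, permuting the $b_j$
and exchanging $a$ with $b$, so they preserve Grace-like polynomials. Any
permutation of the subscripts in Subsection 2.1 is induced by a conjugation,
combined with the inversion if the permutation is odd.

\section{Positive functions with negative value}

Throughout this section $p$ is Grace-like. We first put a function $F\ge0$ with
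$\ell(F)<0$ into a normal form in which $\ell(G)<0$. Then we show that
$\ell(G)<0$ imposes lower bounds on the coefficients of $p$.

\subsection{A normal form}
The following lemma can be read off from Drury's description of the cone of
incidence functions \cite{D2}; see also \cite[Section 3]{As}. We give a direct
proof.

\begin{lemma}\label{normal}
Let $F\in\T$ with $F\ge0$ and $\ell(F)<0$. After a translation and possibly the
inversion, applied to both $F$ and $\ell$, one has $\varphi>0$ in \eqref{exp}.
\end{lemma}
\begin{proof}
Let $V_4$ be the Klein group and
$\Delta(\sigma)=2F(\sigma)-\sum_{v\in V_4}F(\sigma v)$. Translate so that
$\Delta$ is maximal at the identity.

Suppose first that $\Delta(\id)\le0$. Write $F(\sigma)=\sum_Ic(I,\sigma I)$,
where $I$ runs over $12,13,14$. Among the eight choices
$J_I\in\{\sigma I,(\sigma I)^c\}$, four come from the coset $\sigma V_4$. For
the other four, $\sum_Ic(I,J_I)$ takes the values $-\Delta(\sigma v)/2\ge0$.
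Hence
$$H(\sigma)=\sum_I\min\{c(I,\sigma I),c(I,(\sigma I)^c)\}\ge0,$$
and $F-H$ is a non-negative combination of incidence functions. The function $H$
lives on $S_4/V_4=S_3$ and has the same sum over the even and the odd elements.
So it is a non-negative combination of indicators of pairs consisting of one
even and one odd element. Each such indicator has the form
$\chi(I|J)+\chi(I|J^c)$. Thus $\ell(F)\ge0$, a contradiction.

Therefore $\Delta(\id)>0$. Assume that neither $F$ nor its inverted function has
$\varphi>0$. As $\ell(F)<0$, we have $\psi=-\varphi>0$ and $\ell(G)>0$. We claim
that each of the numbers
\begin{gather*}
\sum_{i<j}f_{ij},\qquad f_i+f_{ij}+f_{ik}+f_{il},\qquad \tfrac12\sum_if_i,\\
f_i+f_j+f_{ij},\qquad f_i+f_j+f_k,\qquad
\tfrac12(f_i+f_j+f_k+f_{ij}+f_{ik}+f_{jk})
\end{gather*}
is at least $\psi$. For the first, note that the inversion replaces $\varphi$ by
$-\varphi-\sum f_{ij}$. The next two inequalities say that $F(g_i)\ge0$ and
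$\Delta(\id)=2\varphi+\sum f_i\ge0$. The last three say that $\Delta(\id)$ is at
least
\begin{align*}
\Delta(t_{kl})&=f_k+f_l-f_i-f_j-2f_{ij},\\
\Delta(g_l^{-1})&=f_l-f_i-f_j-f_k,\\
\Delta(g_l)&=\Delta(g_l^{-1})-2\varphi-2(f_{ij}+f_{ik}+f_{jk}).
\end{align*}

Now consider
$\Lambda(x)=\sum_if_ix_i+\sum_{i<j}f_{kl}(1-x_i-x_j)_+$ on $[0,1]^4$. Its minimum
is attained at a vertex of the subdivision by the hyperplanes $x_i+x_j=1$. Such
a vertex has coordinates in $\{0,\frac12,1\}$, and either none or at least three
of them equal $\frac12$. The six inequalities therefore give $\Lambda\ge\psi$.
Take $x_i=\min\{1,\ell(P_i)/\ell(G)\}$. From $\ell(C'_{ij})\ge0$ and \eqref{CR}
we get $\ell(C_{kl})\ge\ell(G)(1-x_i-x_j)_+$. Hence
$\ell(F)\ge\ell(G)(\Lambda(x)-\psi)\ge0$, again a contradiction.
\end{proof}

\subsection{Three inequalities}
Assume that $\ell(G)=-2\varepsilon<0$. Let $u_i$, $\alpha_{ij}$, $\beta_{ij}$,
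$\beta'_{ij}$, $r_{ij}$ be the square roots of the values of $\ell/\varepsilon$
at $P_i$, $D_{ij}$, $C_{ij}$, $C'_{ij}$, $R_{ij}$. By \eqref{CR},
\begin{equation}\label{br}
\beta_{ij}'^2=u_i^2+u_j^2+\beta_{kl}^2+2,\qquad
r_{ij}^2=\alpha_{ij}^2+u_i^2+\beta_{jk}^2+\beta_{jl}^2+2.
\end{equation}

\begin{prop}\label{three}
For distinct $i,j,k$ one has
\begin{align}
\alpha_{ij}\alpha_{ik}&\ge1,\label{Ia}\\
(u_i+u_j+\beta_{ij})^2-u_i^2-u_j^2&\ge2,\label{Ib}\\
\alpha_{ij}(u_i+\beta_{ij})&\ge1.\label{Ic}
\end{align}
\end{prop}
\begin{proof}
By symmetry it is enough to prove one instance of each inequality.

We start with $\alpha_{12}\alpha_{13}\ge1$. Relabelling by $V_4$ fixes the
$\alpha$'s, so we may assume that $u_2^2+\beta_{14}^2$ is at least
$u_1^2+\beta_{23}^2$ and $u_4^2+\beta_{23}^2$. Then $r_{24}\ge r_{13}$ and
$r_{21}\ge r_{43}$. Inequality \eqref{T1} reads
$r_{24}\beta'_{14}\le r_{43}\alpha_{13}+u_1\beta_{34}$. Since
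$\beta_{34}\le r_{24}$, it and its image under $(14)$ yield
$$\alpha_{13}r_{43}\ge(\beta'_{14}-u_1)r_{24},\qquad
\alpha_{12}r_{13}\ge(\beta'_{14}-u_4)r_{21}.$$
Therefore
$\alpha_{12}\alpha_{13}\ge(\beta'_{14}-u_1)(\beta'_{14}-u_4)
\ge\frac12(\beta_{14}'^2-u_1^2-u_4^2)\ge1$.

Next put $s=[3|2]\le1$. Inequalities \eqref{T2} and \eqref{T3} read
$$\beta'_{14}\le u_1s+\sqrt\varepsilon\,r_{43}r_{42},\qquad
\sqrt\varepsilon\,r_{21}r_{31}\le\beta_{14}+u_4s.$$
With $X=u_4^2+\beta_{23}^2$ we have $0\le r_{43}^2-X\le r_{21}^2$ and
$0\le r_{42}^2-X\le r_{31}^2$. Also
$\varepsilon(r_{43}^2+r_{31}^2)=[1|2]^2+[4|2]^2\le1-s^2$. Hence
\begin{align*}
\varepsilon r_{43}^2r_{42}^2
&=\varepsilon(r_{43}^2-X)(r_{42}^2-X)+\varepsilon X(r_{43}^2+r_{42}^2-X)\\
&\le(\beta_{14}+u_4s)^2+X(1-s^2)\le Y^2+\beta_{23}^2(1-s^2),
\end{align*}
where $Y=\beta_{14}+u_4$. It follows that
$$\beta_{14}'^2\le u_1^2s^2+Y^2+\beta_{23}^2(1-s^2)+2u_1Y
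+2u_1\beta_{23}s\sqrt{1-s^2}\le(u_1+Y)^2+\beta_{23}^2.$$
By \eqref{br} this is \eqref{Ib}.

Finally, \eqref{T4} reads
$\beta'_{14}\beta'_{12}\le\alpha_{13}\beta_{13}+u_1r_{13}$. Put
$S=\sqrt{u_1^2+2}$ and $W=\sqrt{S^2+\beta_{23}^2+\beta_{34}^2}$. Then
$\beta'_{14}\beta'_{12}\ge SW$ and $r_{13}\le\alpha_{13}+W$. Thus
$$\alpha_{13}(u_1+\beta_{13})\ge W(S-u_1)\ge S(S-u_1)\ge1.\qedhere$$
\end{proof}

\section{The convexity theorem for Grace-like polynomials}

In this section we attach a quadratic form to each $F\in\T$ and count its
negative squares in two ways. The comparison will give \eqref{main}.

\subsection{The quadratic form}
Let $\V$ be the nine-dimensional space of functions
$Z(\sigma)=\sum_iZ_{i\sigma(i)}$, with $(Z_{ij})$ a real matrix, that vanish at
the identity. For $F\in\T$ define
$$q_F(Z)=\frac12\sum_\sigma\sgn(\sigma)F(\sigma)Z(\sigma)^2\qquad(Z\in\V).$$
The first count rests on the low rank of the Hessian of the determinant at a
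singular matrix, an observation used in another context in \cite{MR}.

\begin{lemma}\label{four}
If $F(\sigma)=\Re(\zeta z_\sigma)+\kappa$ with $\zeta\in\C$ and $\kappa\in\R$,
then $q_F$ has at most four negative squares.
\end{lemma}
\begin{proof}
Put $M=(a_i+b_j)$. Then $\frac12\sum\sgn(\sigma)z_\sigma Z(\sigma)^2$ is the
coefficient of $s^2$ in $\det(M_{ij}e^{sZ_{ij}})$. Choose
$L,L'\in{\rm SL}(4,\C)$ such that $LML'$ vanishes outside its upper left
$2\times2$ block. The coefficient is the determinant of this block times the
determinant of the lower right block of $L(M_{ij}Z_{ij})L'$. So it is a complex
quadratic form of rank at most four. The same computation for the all-ones
matrix shows that the constant $\kappa$ contributes nothing. Hence
$q_F=\Re\sum_{r=1}^4\mu_r^2$ with complex linear forms $\mu_r$, and $q_F\ge0$
where all $\Im\mu_r$ vanish.
\end{proof}

For the second count we use the coordinates $\tau_{ij}=Z(t_{ij})$ and
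$\gamma_i=Z(g_i)$, placed on the edges and vertices of the complete graph on
four points. They satisfy $\sum_i\gamma_i=\sum_{i<j}\tau_{ij}$. Put
$$h_i=\tfrac12\sum_{j\ne i}\tau_{ij},\qquad n_i=h_i-\gamma_i,\qquad
k_i=h_i^2-\tfrac12\sum_{j\ne i}\tau_{ij}^2,$$
so that $\sum n_i=0$. The remaining values of $Z$ are
$$Z(g_i^{-1})=2h_i-\gamma_i,\qquad Z(v_{ij})=\tau_{ij}+\tau_{kl},\qquad
Z(c_{ij})=\gamma_i+\gamma_j-\tau_{ij}.$$
For $F$ as in \eqref{exp} we obtain
\begin{equation}\label{qF}
q_F=\sum_if_iq_i+\sum_{i<j}f_{ij}q_{ij}
+\sum_{\pi=ij|kl}e_\pi\tau_{ij}\tau_{kl}-\varphi\Gamma,
\end{equation}
where
$$q_i=n_i^2+k_i,\qquad q_{ij}=(\gamma_i-\tau_{ij})(\tau_{ij}-\gamma_j),\qquad
\Gamma=\tfrac12\Big(\sum\tau_{ij}^2-\sum\gamma_i^2\Big).$$
With $\xi_{ij}=\tau_{ik}+\tau_{il}$ one has the identities
\begin{equation}\label{wedge}
\begin{gathered}
\tau_{ik}\tau_{il}=k_i+(h_i-\tau_{ij})^2
=q_i+(\gamma_i-\tau_{ij})(\xi_{ij}-\gamma_i),\\
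\xi_{ij}-\gamma_i=\gamma_i-\tau_{ij}+2n_i.
\end{gathered}
\end{equation}

\subsection{Balanced vectors and their defects}
Fix non-negative numbers $u_i,\alpha_{ij},\beta_{ij}$ as in Proposition
\ref{three}. For $Z\in\V$ set
$$\lambda=\tfrac12\Gamma_+,\qquad \rho_i=\sqrt{(\lambda u_i^2-k_i)_+},\qquad
I_i=[h_i-\rho_i,h_i+\rho_i].$$
Let $\hat\gamma(Z)$ be the shortest vector in $\prod I_i$ with coordinate sum
$\sum h_i$. The feasible polytope contains $h$ and varies continuously with $Z$,
so $\hat\gamma$ is continuous. It is also odd. We call $Z$ {\it balanced} if
$\gamma=\hat\gamma(Z)$.

Let $Z$ be balanced. From $|\gamma|\le|h|$ we get
\begin{equation}\label{Gk}
\Gamma\ge-\tfrac12\sum k_i.
\end{equation}
By Lagrange's rule there is a number $c\in[\min\gamma_i,\max\gamma_i]$ such that
each $\gamma_i$ is the point of $I_i$ nearest to $c$. Any such $c$ is called a
{\it centre}. We shall use the following facts freely.
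\begin{itemize}
\item If $\gamma_i>c$ then $n_i=\rho_i$, and if $\gamma_i<c$ then
$n_i=-\rho_i$.
\item If $|n_i|=\rho_i$ then $q_i\ge\lambda u_i^2$.
\item If $\tau_{ik}\tau_{il}\le0$, then $\tau_{ij},\xi_{ij}\in I_i$ by
\eqref{wedge}. So $\gamma_i$ lies weakly between $c$ and $\tau_{ij}$, and also
weakly between $c$ and $\xi_{ij}$.
\end{itemize}

We now define three kinds of defects and attach signs to them.

A vertex $i$ is {\it defective} if $q_i>\lambda u_i^2$, or equivalently
$k_i>\lambda u_i^2$. By \eqref{wedge} the three edges at $i$ then have a common
non-zero sign, which is the sign of the defect.

A partition $ij|kl$ is {\it defective} if
$\tau_{ij}\tau_{kl}>\lambda\alpha_{ij}^2$. Its sign is that of its two edges.

An edge $ij$ is {\it defective} if $q_{ij}>\lambda\beta_{ij}^2$. Then
$\gamma_i>\tau_{ij}>\gamma_j$, say. The upper end $i$ is a {\it witness} if
$$n_i=\rho_i,\quad\text{and moreover}\quad n_i+n_j\le0\ \text{ or }\
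\gamma_j\ge c\text{ for some centre }c.$$
The lower end $j$ is a {\it witness} if
$$n_j=-\rho_j,\quad\text{and moreover}\quad n_i+n_j\ge0\ \text{ or }\
\gamma_i\le c\text{ for some centre }c.$$
Comparing $\gamma_i$ and $\gamma_j$ with a centre shows that every defective
edge has a witness. By \eqref{wedge}, an upper witness satisfies
$\xi_{ij}>\gamma_i>\tau_{ij}$, and a lower witness satisfies
$\xi_{ji}<\gamma_j<\tau_{ij}$. In both cases the other two edges at the witness
have positive product. Their common sign is the sign of the witness.

\subsection{All signs agree}
Let $Z$ be balanced. For the next three lemmas we assume that the edge $14$ is
defective, with $\gamma_1>\tau_{14}>\gamma_4$. We write
\begin{gather*}
t=\tau_{14},\quad T=\tau_{23},\quad \tau_{12},\tau_{13}=x\pm d_1,\quad
\tau_{24},\tau_{34}=-m\pm d_4,\\
W=\gamma_1-t,\quad V=t-\gamma_4,\quad y=m-V,\quad \delta=n_1+n_4,\\
B=WV,\quad B'=(W+2n_1)(V-2n_4),\quad N=(\gamma_2-T)(\gamma_3-T).
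\end{gather*}
Direct substitution gives
\begin{gather}
\delta=x-y-\gamma_1,\qquad \gamma_2+\gamma_3=T+x-m+\delta,\label{lin}\\
\Gamma=2xm+d_1^2+d_4^2-\delta^2-B+N=B'-q_1-q_4+N.\label{Gam}
\end{gather}
We add three observations. If $|n_1|=\rho_1$ and $|n_4|=\rho_4$, then \eqref{Ib}
and $B>\lambda\beta_{14}^2$ imply
\begin{equation}\label{big}
(\sqrt{q_1}+\sqrt{q_4}+\sqrt B)^2-q_1-q_4>2\lambda\ge\Gamma.
\end{equation}
If $\tau_{12},\tau_{13}>0>\tau_{24},\tau_{34}$, then $\gamma_2$ and $\gamma_3$
both lie between $c$ and $T$, so $N\ge0$. Finally, if $t>0>\tau_{24},\tau_{34}$
and $n_4=-\rho_4$, then $y+t/2=\rho_4\ge\sqrt{-k_4}\ge t/2$, and therefore
\begin{equation}\label{y}
y\ge0,\qquad n_4\le-t/2,\qquad q_4+tV=y^2-d_4^2\le y^2.
\end{equation}

\begin{lemma}\label{LA}
Suppose that $\tau_{12},\tau_{13}>0>\tau_{24},\tau_{34}$, $n_1=\rho_1$ and
$n_4=-\rho_4$. Then $|\delta|>|d_1|+|d_4|$, and $1$ and $4$ are not both
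witnesses of the edge $14$.
\end{lemma}
\begin{proof}
Put $d=|d_1|+|d_4|$, $Q=\sqrt{q_1}+\sqrt{q_4}$ and $E=\sqrt{B'}-\sqrt B\ge0$. By
\eqref{wedge},
$$x^2=q_1+W(W+2n_1)+d_1^2,\qquad m^2=q_4+V(V-2n_4)+d_4^2.$$
Thus $xm\ge\sqrt{q_1q_4}+\sqrt{BB'}+|d_1d_4|$, and \eqref{Gam} yields
$Q^2-E^2\le\delta^2-d^2$. On the other hand, \eqref{Gam} and \eqref{big} give
\begin{equation}\label{N}
0\le N<(Q+\sqrt B)^2-(E+\sqrt B)^2.
\end{equation}
Hence $Q>E$ and $|\delta|>d$.

Suppose that both ends are witnesses. Replacing $Z$ by $-Z$ and exchanging $1$
with $4$ if necessary, we have $\delta>0$. Then $\gamma_4\ge c$ for some centre
$c$. From $n_1\ge\delta$ we get $B'/B\ge1+2\delta/W$, and so
$\sqrt B/E\le(W+\delta)/\delta$. Now \eqref{N} implies
$$N<(Q^2-E^2)(1+\sqrt B/E)\le\delta(W+2\delta).$$
As $n_2+n_3=-\delta$, we may assume that $n_2\le-\delta/2$. Then
$\gamma_2\le c\le\gamma_4=x-m-\delta-W$. By \eqref{lin} and \eqref{wedge},
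$$\gamma_3-T\ge W+2\delta,\qquad
\gamma_2-T=\xi_{23}-\gamma_2-2n_2\ge W+2\delta-d>\delta.$$
This contradicts the bound on $N$.
\end{proof}

\begin{lemma}\label{LB}
If $4$ is a negative witness of the edge $14$, then the partition $14|23$ is not
a positive defect.
\end{lemma}
\begin{proof}
Suppose it is, so that $t,T>0$. By \eqref{Ic}, \eqref{y} and the Cauchy--Schwarz
inequality,
$$\Gamma\le2\lambda<2\sqrt{tT}\,(\sqrt{q_4}+\sqrt{WV})
\le2y\sqrt{T(t+W)}\le y(T+\gamma_1).$$
We shall prove that, on the contrary, $\Gamma\ge y(T+\gamma_1)$.

For $k=2,3$ put $s_k=\tau_{1k}-\gamma_1$ and $\theta_k=\gamma_k-\gamma_1$. Set
$$X=s_2+s_3,\qquad K=X-\theta_2-\theta_3,\qquad
H=s_2^2+s_3^2-\theta_2^2-\theta_3^2.$$
By \eqref{lin}, $X=2(\delta+y)$ and $K=m+y+\gamma_1-T$. Expanding
$2\Gamma=\sum(\tau_{ij}-\gamma_1)^2-\sum(\gamma_i-\gamma_1)^2-2\gamma_1^2$ we
find
\begin{align*}
2\Gamma-2y(T+\gamma_1)
&=H+(K-m)^2+2d_4^2+(2m^2-y^2-V^2)+2V(2\gamma_1-W)\\
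&\ge H+\tfrac12K^2+2d_4^2,
\end{align*}
since $m^2\ge y^2+V^2$ and $\gamma_1>W$. It remains to show that the last
expression is non-negative.

Choose a centre $c$, with $c\ge\gamma_1$ if possible, and put $c'=c-\gamma_1$.
As $T\tau_{k4}<0$, the number $\theta_k$ lies between $c'$ and $s_k$, and also
between $c'$ and
$$s_k'=T+\tau_{k4}-\gamma_1=\theta_2+\theta_3-(X-y)\pm d_4.$$
If $c'=0$ then $H\ge0$.

Let $c'<0$. Since $4$ is a witness, $\delta\ge0$, so $X\ge0$ and $X-y\ge0$. If
$\theta_2,\theta_3\le c'$, then $|\theta_2-\theta_3|\le\max|s_k|$, and
$$H+\tfrac12K^2=s_2^2+s_3^2+\tfrac12X^2-X(\theta_2+\theta_3)
-\tfrac12(\theta_2-\theta_3)^2\ge0.$$
Otherwise $\theta_3>c'$, say. Then $\theta_3\le s_3'$, which gives
$\theta_2\ge-|d_4|$. Also $\theta_3\ge-|d_4|$: by the same argument if
$\theta_2>c'$, and because $\theta_3>\theta_2$ if not. As
$\theta_k\le\max\{c',s_k\}$, we obtain $\theta_k^2\le s_k^2+d_4^2$ and
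$H\ge-2d_4^2$.

If $c'>0$, then $n_1\le0$, so $X=2n_1-t\le0$ and $X-y\le0$. The preceding
argument applies to $-c',-s_k,-s'_k,-\theta_k$.
\end{proof}

\begin{lemma}\label{LC}
If $4$ is a negative witness of the edge $14$, then $1$ is not a positive
witness of the edge $12$.
\end{lemma}
\begin{proof}
Suppose it is, so that $\tau_{13},t>0$.

Assume first that $1$ is the upper end of $12$. Then $n_1=\rho_1$, and
\eqref{wedge} for the edge $14$ gives $\tau_{12}\tau_{13}>0$. By Lemma \ref{LA},
$1$ is not a witness of $14$; hence $\delta>0$ and $\delta>|d_1|$. But
$\gamma_1>\tau_{12}$ means $n_1<t/2-d_1$, so $\delta<-d_1$ by \eqref{y}. This is
impossible.

So $1$ is the lower end of $12$. Then $n_1=-\rho_1$ and
$t+\tau_{13}<\gamma_1<\tau_{12}<\gamma_2$. In particular $d_1>0$, $N\ge0$ and
$e=-\delta>0$. By \eqref{wedge}, $q_1<t\tau_{13}<tW$.

Let $c$ be a centre. If $\gamma_2>c$, then $n_2=\rho_2$, and \eqref{wedge} for
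the edge $12$ makes both $T\tau_{24}$ and $T+\tau_{24}$ positive, contrary to
$\tau_{24}<0$. Thus $c\ge\gamma_2>\tau_{13}$.

We claim that $\gamma_3\ge\tau_{13}$. Otherwise $\gamma_3<c$, so $n_3\le0$ and
$n_2\ge e>0$. Then $h_2>\tau_{12}$, which forces $T>0$. Now $T\tau_{34}<0$
places $\gamma_3$ between $\tau_{13}$ and $c$ after all.

By \eqref{lin} we have $T-\gamma_3>m+e+d_1$ and $T-\gamma_2\ge m+e-d_1$.
Together with $N\ge0$ this gives $N\ge(m+e)^2-d_1^2$. Hence, by \eqref{Gam} and
\eqref{lin},
$$\Gamma+B\ge2m(x+e)=2(y+V)(\gamma_1+y).$$
On the other hand, \eqref{y} and the Cauchy--Schwarz inequality give
\begin{align*}
(\sqrt{q_1}+\sqrt B)(\sqrt{q_4}+\sqrt B)
&\le\sqrt{q_4}\,\sqrt W(\sqrt t+\sqrt V)+\sqrt{tV}\,W+WV\\
&\le y\sqrt{W(W+2t+2V)}+WV\\
&\le y(\gamma_1+V)+WV\le(y+V)(\gamma_1+y).
\end{align*}
These two estimates contradict \eqref{big}.
\end{proof}

\begin{prop}\label{signs}
All defective vertices, defective partitions and witnesses of a balanced vector
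have the same sign.
\end{prop}
\begin{proof}
Each of these objects shares its sign with two or three edges. For objects of
opposite signs these edge sets are disjoint. Up to relabelling and
$Z\mapsto-Z$, either both objects are partitions, or one is the negative witness
$4$ of the edge $14$ and the other is one of the following positive objects:
\begin{enumerate}
\item the witness $1$ of the edge $14$;
\item the vertex $1$;
\item the partition $14|23$;
\item the witness $1$ of the edge $12$.
\end{enumerate}

For two partitions, say $\tau_{12},\tau_{34}>0>\tau_{13},\tau_{24}$, we get from
\eqref{Gk}, \eqref{wedge} and \eqref{Ia} the contradiction
$$\Gamma\ge\tfrac12(\tau_{12}+\tau_{34})|\tau_{13}+\tau_{24}|
\ge2\sqrt{\tau_{12}\tau_{34}\tau_{13}\tau_{24}}>2\lambda\ge\Gamma.$$

In the other cases $4$ is the lower end of $14$. In (1) this follows from
$\xi_{14}>0>\xi_{41}$, and in (2)--(4) from $\tau_{14}>0>\xi_{41}$. Cases (1),
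(3) and (4) are excluded by Lemmas \ref{LA}, \ref{LB} and \ref{LC}. In case (2)
we have $n_1=\rho_1=0$ and $\delta\le0$. So $1$ is a positive witness of $14$,
and we are back in case (1).
\end{proof}

\subsection{Topological proof of the convexity theorem}

\begin{prop}\label{five}
Let $F$ be given by \eqref{exp} with $f_i,f_{ij},e_\pi\ge0$ and
\begin{equation}\label{cost}
\sum f_iu_i^2+\sum f_{ij}\beta_{ij}^2+\sum e_\pi\alpha_\pi^2<2\varphi.
\end{equation}
Then $q_F$ has at least five negative squares.
\end{prop}
\begin{proof}
Otherwise there is a five-dimensional subspace of $\V$ on which $q_F$ is
non-negative and vanishes only at vectors of its radical. Let $S^4$ be the unit
sphere of this subspace and $\Omega\subseteq S^4$ the compact set of balanced
vectors.

We first show that every $Z\in\Omega$ has a defect. Suppose that $Z$ has none.
If $\Gamma>0$, then \eqref{qF} and \eqref{cost} give $q_F(Z)<0$. So $\Gamma\le0$
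and $\lambda=0$. Then all $k_i\le0$, and \eqref{Gk} forces $k_i=0$, $\gamma=h$
and $\Gamma=0$. Thus $q_F(Z)\le0$, and $Z$ lies in the radical.

By \eqref{wedge}, adjacent edges now have non-negative product, and if one edge
at a vertex vanishes then the other two are equal. Opposite edges have
non-positive product. Up to relabelling it follows that
$\tau_{12}=\tau_{13}=\tau_{23}\neq0$ and $\tau_{14}=\tau_{24}=\tau_{34}=0$.
Hence $Z$ is a multiple of $1-P_4$. Pairing $Z$ with
$\chi(1|3)-\chi(3|1)\in\V$ and using \eqref{hexad}, we find
$F(g_4)=F(g_4^{-1})$. But $F(g_4)-F(g_4^{-1})\ge\varphi>0$.

By Proposition \ref{signs}, $\Omega$ therefore splits into two disjoint sets
$\Omega^+$ and $\Omega^-=-\Omega^+$ according to the common sign. This sign is
locally constant. For a defective vertex or partition this is clear. If
$Z_\nu\to Z$ in $\Omega$ and an edge is defective for $Z$, then it is defective
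for $Z_\nu$ when $\nu$ is large. An end which is a witness for infinitely many
$Z_\nu$ is a witness for $Z$, because the conditions are closed and the centres
are bounded. As its other two edges do not vanish at $Z$, the signs agree for
large $\nu$.

Thus $\Omega^\pm$ are closed, and there is a continuous odd function $\eta$ on
$S^4$ which equals $\pm1$ on $\Omega^\pm$. The vector $\gamma-\hat\gamma$ has
coordinate sum zero. So $(\gamma-\hat\gamma,\eta)$ is a continuous odd map from
$S^4$ to a four-dimensional space. It has no zero, which contradicts the
Borsuk--Ulam theorem.
\end{proof}

Now let $p$ be Grace-like and suppose that $p(a,b)$ lies outside the convex hull
of the $z_\sigma$. A separating line gives a function
$F(\sigma)=\Re(\zeta z_\sigma)+\kappa\ge0$ in $\T$ with
$\ell(F)=\Re(\zeta p(a,b))+\kappa<0$. Translations and the inversion preserve
this form of $F$, so by Lemma \ref{normal} we may assume that $\varphi>0$. Then
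\eqref{exp} shows that $\ell(G)<0$, and Proposition \ref{three} applies. The
inequality $\ell(F)<0$ is exactly \eqref{cost}. Proposition \ref{five} now
contradicts Lemma \ref{four}. This establishes our main result.

\begin{theorem}\label{thm}
Let $p$ satisfy {\rm(G1)--(G3)}. Then for all $a,b\in\C^4$,
$$p(a,b)\in\conv\Big\{\prod_{i=1}^4(a_i+b_{\sigma(i)}):\sigma\in S_4\Big\}.$$
\end{theorem}

\section{The convexity theorem for complex and quaternionic matrices}

It remains to verify (G1)--(G3) for the polynomials which come from matrices.

Let $A=\sum a_iE_i$ and $B=\sum b_jE'_j$ be normal $4\times4$ matrices, resolved
into orthogonal projections of rank one. With the projections fixed,
$p(a,b)=\det(A+B)$ satisfies (G1) and (G2). If all $a_i$ and $b_j$ have positive
real part, then $A+B$ has positive definite Hermitian part, which gives (G3).
So Theorem \ref{thm} yields the result announced in \cite{Z}.

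For the quaternions put
$J=\left(\begin{smallmatrix}0&I_4\\-I_4&0\end{smallmatrix}\right)$, and call a
complex $8\times8$ matrix $A$ {\it self-dual} if $JA$ is skew-symmetric. The
self-dual matrices form the complexification of the space of quaternionic
Hermitian $4\times4$ matrices, and $\Pf(JA)/\Pf(J)$ is the holomorphic extension
of the Moore determinant. All eigenvalues of a self-dual matrix have even
multiplicity.

\begin{theorem}
Let $A$ and $B$ be self-dual normal matrices of order eight, with eigenvalues
$a_1,a_1,\dots,a_4,a_4$ and $b_1,b_1,\dots,b_4,b_4$. Then
$$\frac{\Pf(J(A+B))}{\Pf(J)}\in\conv\{z_\sigma:\sigma\in S_4\}.$$
In particular, the Marcus--de Oliveira conjecture holds for $A$ and $B$.
\end{theorem}
\begin{proof}
The spectral projections of $A$ are polynomials in $A$, hence self-dual. Being
Hermitian, they commute with $x\mapsto J\bar x$. So their ranges split
orthogonally into planes spanned by pairs $x,J\bar x$. Thus $A=\sum a_iE_i$ with
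self-dual orthogonal projections $E_i$ of rank two and sum $I_8$, and likewise
$B=\sum b_jE'_j$.

With the projections fixed, the quotient of Pfaffians is a homogeneous quartic
$p(a,b)$ with $p^2=\det(A+B)$. The determinant has degree at most two in each
variable, which gives (G1). Conditions (G2) and (G3) follow as in the complex
case. By Theorem \ref{thm}, $p(a,b)$ is a convex combination of the $z_\sigma$.
Its square is then a convex combination of the numbers $z_\sigma z_{\sigma'}$,
each of which is a permutation product of the two spectra.
\end{proof}

\end{document}
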